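\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{Lem}{Lemma}
\newtheorem{The}{Theorem}
\newtheorem{Pro}{Proposition}
\newtheorem{Cor}{Corollary}
\theoremstyle{definition}
\newtheorem{Exa}{Example}
\newtheorem{nota}{Notation}

\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\BB{\mathcal{B}}
\def\wh{\widetilde{h}}
\def\eps{\varepsilon}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\esssup}{ess\,sup}

\title{The range of solvability of indefinite singular equations, with optimal bounds in the weak case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the set of $\beta>0$ for which the equation
\[
u''=\frac{-\beta+\wh(t)}{u^{\lambda}},\qquad \lambda>0,
\]
has a $T$-periodic solution, where $\wh$ is integrable and has mean value zero. This set contains an explicit interval, given by a constant which is optimal for $\lambda\le 1/3$. It is the whole half-line for a generic $\wh\in L^p$ if $p(1-\lambda)<1$, and it is always bounded if $p(1-\lambda)>1$. For even unimodal weights we determine it exactly and prove uniqueness. Without symmetry it may have infinitely many components.
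\end{abstract}

\bigskip
{\small\noindent{\em MSC 2020 Classification}: 34C25, 34B16, 34B18}

\section{Introduction and main results}

This paper deals with the positive $T$-periodic solutions of
\begin{equation}\label{1}
u''=\frac{h(t)}{u^{\lambda}},
\end{equation}
where $\lambda>0$ and $h\in L^1(\RR/T\ZZ)$ is non-trivial. Equations of this type appear in models of Bose--Einstein condensates and of trapped atoms (see \cite{BT}). A solution can exist only if $h$ changes sign and its mean value $\overline h$ is negative. To what extent these conditions suffice is a question that goes back to \cite{BT,HT}. It is difficult because solutions admit no general a priori bound from below.

For strong singularities, $\lambda\ge1$, positive answers were given by Bravo and Torres \cite{BT} for $\lambda=3$ and two-valued weights, and by Ure\~na \cite{U1} and Hakl and Zamora \cite{HZ} under conditions on the zeros of $h$. Ure\~na \cite{U2} also found a counterexample with $\lambda=5/3$.

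To describe the weak case $\lambda<1$, let $\widetilde L^p$ be the space of functions in $L^p(\RR/T\ZZ)$ with mean value zero, and write \eqref{1} as
\begin{equation}\label{2}
u''=\frac{-\beta+\wh(t)}{u^{\lambda}},\qquad \wh\in\widetilde L^1 .
\end{equation}
Let $\BB(\wh)\subseteq(0,\esssup\wh)$ be the set of $\beta>0$ for which \eqref{2} has a $T$-periodic solution. Godoy and Zamora \cite[Theorem 1]{GZ} proved that, for every $\lambda>0$ and $\wh\ne0$, this set contains some interval $(0,\beta_*]$. They estimated $\beta_*$ for piecewise-constant weights, and in \cite{GZ2} they gave sufficient conditions for a wider class. A related Neumann result is due to Boscaggin and Garrione \cite{BG}. For weights with two steps, Boscaggin, Feltrin and Zanolin \cite{BFZ} found an explicit interval of existence. Recently Cagnetta \cite{C} showed that it is the whole of $\BB(\wh)$ and that the solution is unique. We know of no other class for which $\BB(\wh)$ has been determined when $\lambda<1$.

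Our first result gives an explicit $\beta_*$ for every weight. Let $\Sigma$ be the $T$-periodic function of mean value zero with $\Sigma''=\wh$, and put $\osc\Sigma=\max\Sigma-\min\Sigma$.

\begin{The}\label{t1}
Let $\lambda>0$ and let $\wh\in\widetilde L^1$ be non-trivial. Then \eqref{2} has a $T$-periodic solution whenever
\begin{equation}\label{3}
0<\beta<C_\lambda\,\frac{\osc\Sigma}{T^2},\qquad C_\lambda:=8\tanh\frac{2\lambda}{1+\lambda}.
\end{equation}
If $\lambda\le1/3$, the constant $C_\lambda$ cannot be replaced by a larger one. For every $\lambda>0$, the best constant is less than $1.32\,C_\lambda$.
\end{The}

One would most like to remove the restriction on $\beta$ altogether. This is possible for a generic integrable weight, however weak the singularity is.

\begin{The}\label{t2}
Let $\lambda>0$ and $1\le p<\infty$.
\begin{description}
\item[(i)] If $p(1-\lambda)<1$, in particular if $p=1$, then $\BB(\wh)=(0,+\infty)$ for all $\wh$ in a dense $G_\delta$ subset of $\widetilde L^p$.
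\item[(ii)] If $p(1-\lambda)>1$, $\wh\in\widetilde L^p$ and $\beta\in\BB(\wh)$, then
\begin{equation}\label{4}
\beta\le\frac{\lambda(2p-1)}{p(1-\lambda)-1}\,T^{-1/p}\|\wh^+\|_p .
\end{equation}
\item[(iii)] If $\lambda<1$ and $\beta\in\BB(\wh)$, then
\begin{equation}\label{5}
\beta<\frac{2\lambda}{1+\lambda}\esssup\wh,
\end{equation}
and this constant is optimal.
\end{description}
\end{The}

\begin{Cor}
For every $\lambda>0$ and all $h$ in a residual subset of $L^1(\RR/T\ZZ)$, equation \eqref{1} has a $T$-periodic solution if and only if $\overline h<0$.
\end{Cor}

A relation between $\lambda$ and the integrability of the forcing term also governs the Lazer--Solimini equation, see \cite{HZ2}.

The next theorem extends the picture obtained for \eqref{1} in \cite{BT,BFZ,C} from two-step weights to all even unimodal ones.

\begin{The}\label{t3}
Let $\lambda>0$ and let $\wh\in\widetilde L^1$ be non-trivial, even, and non-increasing on $(0,T/2)$. Then $\BB(\wh)=(0,\beta^*)$ for some $\beta^*\le+\infty$, and the $T$-periodic solution is unique for each $\beta\in(0,\beta^*)$. If
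\begin{equation}\label{6}
\int_0^{T/2}\frac{\wh^+(t)}{t^{\lambda}}\,dt=+\infty,
\end{equation}
which always holds for $\lambda\ge1$, then $\beta^*=\esssup\wh$. Otherwise $\beta^*<\esssup\wh$, and $\beta^*$ is the least $\beta$ for which \eqref{2} has a positive solution $U$ on $(0,T/2]$ with
\begin{equation}\label{7}
U(0^+)=U'(0^+)=0,\qquad U'(T/2)=0 .
\end{equation}
\end{The}

It is natural to expect such a threshold for every weight. This is false, even for monotone ones.

\begin{The}\label{t4}
For every $\lambda\in(0,1)$ there is $\wh\in\widetilde L^1$, non-increasing on $(0,T)$, such that $\BB(\wh)$ has infinitely many connected components. Arbitrarily many components occur for non-increasing weights with finitely many values.
\end{The}

\begin{Exa}
Let $\lambda=1/2$. The equation $u''=(\cos t-\beta)/\sqrt u$ has exactly one $2\pi$-periodic solution for $0<\beta<\beta^*$ and none for other $\beta$, where $0.236<\beta^*\le2/3$. For the weight equal to $1$ and $-1$ on two half-periods, the general bound \eqref{3} covers $\beta\le0.291$, whereas the estimate derived for this weight in \cite{GZ} covers $\beta\le1/36$.
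\end{Exa}

\begin{Exa}
Let $\lambda<1$. Let $f(t)=|t|^{\lambda-1}/\log(1/|t|)$ for small $|t|$ and $f=0$ on the rest of the period. Then $\wh=f-\overline f$ belongs to $\widetilde L^{1/(1-\lambda)}$ and satisfies \eqref{6}. Together with Theorem \ref{t2}, this shows that $\widetilde L^p$ contains a weight with $\BB(\wh)=(0,+\infty)$ if and only if $p(1-\lambda)\le1$.
\end{Exa}

Two questions remain open: the exact best constant in \eqref{3} for $\lambda>1/3$, and genericity when $p(1-\lambda)=1$.

The paper is organized as follows. Section \ref{s2} contains a change of variables. In Section \ref{s3} we continue solutions from infinity, and in Section \ref{s4} we estimate $\beta$. Section \ref{s5} shows how a narrow peak in the weight creates solutions, while Section \ref{s6} provides weights without solutions. The theorems are proved in Section \ref{s7}, using two comparison lemmas which are postponed to Section \ref{s8}.

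\begin{nota}
Solutions are positive, have a locally absolutely continuous derivative, and satisfy the equation almost everywhere. We write $m_f=\min f$, $M_f=\max f$ and $f^\pm=\max\{\pm f,0\}$, and $\chi_I$ is the characteristic function of $I$. Norms, and integrals without limits, are taken over one period. Weights given on one period are extended periodically. In connection with \eqref{2}, $h$ stands for $\wh-\beta$. Finally,
\[
\kappa:=\frac{\lambda}{1+\lambda},\qquad k:=4\kappa .
\]
\end{nota}

\section{From the singular equation to an equation with a quadratic term}\label{s2}

Following \cite{BZ,GZ}, we associate with a solution $u$ the functions
\[
v=\frac{u^{1+\lambda}}{1+\lambda},\qquad\rho=\sqrt v .
\]
Since $v'=u^\lambda u'$, equation \eqref{1} is equivalent to
\begin{equation}\label{8}
v''=h+\nu,\qquad \nu:=\kappa\frac{v'^2}{v}=k\rho'^2=\lambda u^{\lambda-1}u'^2 .
\end{equation}
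For a $T$-periodic solution it follows that
\begin{equation}\label{9}
\overline\nu=-\overline h=\beta,\qquad \|v'\|_\infty\le\|v''\|_1\le2\|h\|_1 .
\end{equation}
By rescaling $u$ one sees that solvability is unaffected by multiplying $h$ by a positive constant or by a linear change of time. The latter preserves $\beta$ and $T^{-2}\osc\Sigma$, so the period may be chosen freely in Theorem \ref{t1}.

\section{Continuation of solutions from infinity}\label{s3}

We use the Leray--Schauder theorem \cite{LS,M} in the following form. Let $X$ be a Banach space and $F:[r_0,r_1]\times X\to X$ a completely continuous map. Suppose that $\{(r,w):w=F(r,w)\}$ is bounded and that $I-F(r_0,\cdot)$ has nonzero degree on large balls. Then this set has a connected subset which meets both $r=r_0$ and $r=r_1$.

Continuation from large solutions is also the method of \cite{GZ}. Here we prescribe the minimum of the solution and treat $\beta$ as an unknown.

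\begin{Lem}\label{l1}
Let $\wh\in\widetilde L^1$ be non-trivial. For every $\mu>0$ there are $\beta_\mu>0$ and a $T$-periodic solution $u_\mu$ of \eqref{2} with $\beta=\beta_\mu$, such that $\min u_\mu=\mu$ and $(0,\beta_\mu]\subseteq\BB(\wh)$.
\end{Lem}

\begin{proof}
Let $X=\{w\in C^1(\RR/T\ZZ):\overline w=0\}$ and $r_1=(1+\lambda)\mu^{-1-\lambda}$. For $r\in[0,r_1]$ and $w\in X$, put
\[
N=\frac{\kappa\, r\,w'^2}{1+r(w-m_w)},
\]
and let $F(r,w)$ be the solution $z\in X$ of $z''=\wh+N-\overline N$. The map $F$ is completely continuous and $F(0,\cdot)\equiv\Sigma$, so the degree is one.

If $w=F(r,w)$ with $r>0$, then $v=1/r+w-m_w$ solves \eqref{8} with $\beta=\overline N$. This number is positive, because $w$ cannot be constant. The corresponding $u$ has $m_u\ge\mu$, with equality if $r=r_1$. Since $u''\le\wh^+m_u^{-\lambda}$ and $u'$ vanishes in every period, we have $|u'|\le\|\wh\|_1m_u^{-\lambda}$. Therefore
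\[
|w'|=u^\lambda|u'|\le(M_u/m_u)^\lambda\|\wh\|_1\le\big(1+T\|\wh\|_1\mu^{-1-\lambda}\big)^\lambda\|\wh\|_1 .
\]
Hence a connected set of fixed points joins $r=0$ to $r=r_1$. The function $\overline N$ is continuous on it and vanishes at $r=0$, which gives the result.
\end{proof}

\section{A priori bounds on the parameter}\label{s4}

We first show that a solution with a small minimum cannot have a small $\beta$.

\begin{Lem}\label{l2}
Let $T=1$. Every periodic solution of \eqref{2} satisfies
\[
\osc\Sigma\le\frac{\beta}{C_\lambda}+m_\rho\sqrt{\beta/k}.
\]
\end{Lem}

\begin{proof}
Let $\Sigma$ attain its minimum at $t_0$ and its maximum at $t_1=t_0+\ell$, where $0<\ell<1$. Put $\Lambda=1/C_\lambda=\frac18\coth(k/2)$. Let $\omega$ be the continuous periodic function of mean value $\Lambda$ with slope $\ell-1$ on $(t_0,t_1)$ and slope $\ell$ on $(t_1,t_0+1)$. Both linear pieces have range $[\Lambda-d,\Lambda+d]$, where $d=\ell(1-\ell)/2\le1/8$. Thus $\omega>0$ and
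\[
\int\frac1\omega=\frac1{2d}\log\frac{\Lambda+d}{\Lambda-d}\le4\log\frac{8\Lambda+1}{8\Lambda-1}=4k,
\]
because the second expression increases with $d$. By the Cauchy--Schwarz inequality,
\[
(M_\rho-m_\rho)^2\le\frac14\Big(\int|\rho'|\Big)^2\le k\int\omega\rho'^2=\int\omega\nu .
\]
We have $\int\omega f''=f(t_1)-f(t_0)$ for periodic $f$. Multiplying \eqref{8} by $\omega$, we obtain
\begin{align*}
\osc\Sigma-\Lambda\beta&=v(t_1)-v(t_0)-\int\omega\nu\\
&\le M_\rho^2-m_\rho^2-(M_\rho-m_\rho)^2=2m_\rho(M_\rho-m_\rho).
\end{align*}
Finally, $2(M_\rho-m_\rho)\le\|\rho'\|_2=\sqrt{\beta/k}$ by \eqref{9}.
\end{proof}

\begin{Lem}\label{l3}
Inequalities \eqref{4} and \eqref{5} hold under the hypotheses stated in Theorem \ref{t2}.
\end{Lem}

\begin{proof}
A direct computation gives
\[
\Big(\lambda^{p-1}u^{1-p(1-\lambda)}|u'|^{2p-2}u'\Big)'=(2p-1)h\nu^{p-1}-\frac{p(1-\lambda)-1}{\lambda}\,\nu^p .
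\]
Integrating, and using $h\le\wh^+$ and H\"older's inequality, we get
\[
\frac{p(1-\lambda)-1}{\lambda}\|\nu\|_p\le(2p-1)\|\wh^+\|_p .
\]
Since $\beta=\overline\nu\le T^{-1/p}\|\nu\|_p$, this proves \eqref{4}.

For \eqref{5} we may assume that $H:=\esssup\wh-\beta$ is finite. It is positive, since $h$ changes sign. If $u'(t)\ne0$, we move from $t$ in the direction in which $u$ decreases, up to the first zero $t_0$ of $u'$. Then
\[
u'(t)^2\le\frac{2H}{1-\lambda}\big(u^{1-\lambda}(t)-u^{1-\lambda}(t_0)\big).
\]
Hence $\nu<2\lambda H/(1-\lambda)$ everywhere. Taking mean values gives $(1-\lambda)\beta<2\lambda H$, which is \eqref{5}.
\end{proof}

\section{Solutions created by a narrow peak}\label{s5}

Let $\mu>0$ and $j\ge1$. A \emph{$(\mu,j)$-barrier for $h$ at $\tau$} is a function $\alpha\in W^{2,1}(\tau,\tau+T)$ such that
\[
\alpha''\ge h\alpha^{-\lambda},\qquad\alpha\ge\mu,\qquad\alpha(\tau)\le j\mu,\qquad\alpha(\tau+T)\le j\mu .
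\]
It is also a barrier for every smaller weight. If $h\le0$, the constant $\mu$ is a barrier at every point.

\begin{Lem}\label{l4}
Given $K,\mu>0$, the following holds for all small $\delta>0$. Let $q\ge-K$ and $\|e_0\|_1,\|e_1\|_1\le\delta$. If $q+e_0$ has a $(\mu,j)$-barrier at $\tau$, then $q+e_1$ has a $(\mu,j+1)$-barrier at $\tau$.
\end{Lem}

\begin{proof}
Let $\alpha$ be the given barrier, and let $\zeta$ solve
\[
\zeta''=\lambda K\mu^{-1-\lambda}\zeta+(|e_0|+|e_1|)\mu^{-\lambda},\qquad\zeta(\tau)=\zeta'(\tau)=0 .
\]
If $\delta$ is small in terms of $K$ and $\mu$, then $0\le\zeta\le\mu$ on $[\tau,\tau+T]$. Moreover,
\[
\frac{q+e_1}{(\alpha+\zeta)^{\lambda}}-\frac{q+e_0}{\alpha^{\lambda}}\le\frac{|e_0|+|e_1|}{\mu^{\lambda}}+K\big(\alpha^{-\lambda}-(\alpha+\zeta)^{-\lambda}\big)\le\zeta''.
\]
So $\alpha+\zeta$ is the required barrier.
\end{proof}

\begin{Pro}\label{p1}
Let $p\ge1$, $p(1-\lambda)<1$ and $K,\eta>0$. There are $\mu,A,\delta>0$ and $\eps\in(0,\eta)$ such that the peaks $g_\tau=A\chi_{[\tau,\tau+\eps]}$ satisfy $\|g_\tau\|_p<\eta$ and have the following property. If $|q|\le K$ and $q$ has a $(\mu,2)$-barrier at $\tau$, then \eqref{1} has a $T$-periodic solution for every
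\[
h=q+g_\tau+e\qquad\text{with}\quad\|e\|_1\le\delta,\quad\overline h<0 .
\]
\end{Pro}

\begin{proof}
\emph{Choice of the constants.} Put $M=1+T(KT+1)$ and $c_1=8\cdot5^\lambda$. For $\mu\le\min\{1/4,T/6\}$, define
\[
S=2+\Big(1+2K\int_\mu^Ms^{-\lambda}ds\Big)^{1/2},\qquad\eps=\frac{\mu}{c_1S},\qquad A=\frac{\mu^{1+\lambda}}{\eps^2}.
\]
Then $\eps<T/2$. Also $A\ge2K$, because $S^2\ge2^{1-\lambda}K\mu^{1-\lambda}$. We have
\[
\|g_\tau\|_p^p=(c_1S)^{2p-1}\mu^{1-p(1-\lambda)} .
\]
As $\mu\to0$, the number $S$ is $O(1)$, $O(|\log\mu|^{1/2})$ or $O(\mu^{(1-\lambda)/2})$, according as $\lambda<1$, $\lambda=1$ or $\lambda>1$. In each case $\|g_\tau\|_p\to0$. We fix $\mu$ so that $\eps<\eta$ and $\|g_\tau\|_p<\eta$, and then take $\delta\le\min\{1,\mu^\lambda\}$ as in Lemma \ref{l4}.

\emph{A family of Dirichlet problems.} Add to the barrier of $q$ the function $A\mu^{-\lambda}((\tau+\eps-t)^+)^2$. This function lies between $0$ and $\mu$, and its second derivative on $(\tau,\tau+\eps)$ is at least $(A+K)\mu^{-\lambda}$. So the sum is a $(\mu,3)$-barrier for $q+g_\tau$. By Lemma \ref{l4}, $h$ has a $(\mu,4)$-barrier $\alpha$ at $\tau$. For $r\ge4\mu$ consider
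\begin{equation}\label{10}
u''=h\max\{u,\alpha\}^{-\lambda},\qquad u(\tau)=u(\tau+T)=r .
\end{equation}
The difference $u-\alpha$ is concave wherever it is negative. Hence every solution satisfies $u\ge\alpha$ and solves \eqref{1}. Since $|u''|\le|h|\mu^{-\lambda}$, the integral operator for $u-r$ has bounded range in $C^1$, uniformly in $r$. The Leray--Schauder theorem gives a connected set of solutions joining $r=4\mu$ to any larger value of $r$. Put
\[
J=u'(\tau+T)-u'(\tau)=\int hu^{-\lambda}.
\]
As $r\to\infty$ we have $r^\lambda J\to T\overline h<0$, uniformly over all solutions. It suffices to prove that $J>0$ when $r=4\mu$, for then some solution has $J=0$ and is periodic.

\emph{The sign of $J$ for $r=4\mu$.} Where $u>1$ we have $u''\ge-K-|e|$, so $u\le M$. We claim that
\begin{equation}\label{11}
u'\le S\quad\text{on }[\tau,\tau+T/2],\qquad u'(\tau+T)\ge-S .
\end{equation}
Suppose that $t\le\tau+T/2$ and $u'(t)>1$. The mean slope of $u$ on $[t,\tau+T]$ is at most $6\mu/T\le1$, so there is a first $t'>t$ with $u'(t')=1$. Let $P=\max_{[t,t']}u'$. Integrating $2u'u''$ from a point where $u'=P$ up to $t'$, we find
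\[
P^2\le1+2K\int_\mu^Ms^{-\lambda}ds+2\delta\mu^{-\lambda}P\le(S-2)^2+2P .
\]
Hence $P\le S$. The second inequality in \eqref{11} follows by reversing time.

By \eqref{11}, $u\le4\mu+S\eps\le5\mu$ on $[\tau,\tau+\eps]$. Consequently,
\[
u'(\tau+\eps)-u'(\tau)\ge\frac{A\eps}{2(5\mu)^{\lambda}}-\delta\mu^{-\lambda}\ge4S-1>2S .
\]
Using \eqref{11} again, we get $u'(\tau)<-S\le u'(\tau+T)$, that is, $J>0$.
\end{proof}

\section{Two families of weights without periodic solutions}\label{s6}

The first family is modelled on the case of equality in Lemma \ref{l2}. Let $a=1-e^{-k}$, and for $|t|\le a$ put
\[
x=-\log(1-|t|)\in[0,k],\qquad V=x^2,\qquad h_0=(2x+2-k)e^{2x}.
\]
Then $V$ solves \eqref{8} with $h=h_0$ for $t\ne0$, with $\nu=ke^{2x}$, and $V'(a)=2ke^k$.

\begin{Lem}\label{l5}
Let $\lambda\le1/3$. Let $v$ be a positive solution of \eqref{8} on $[0,a]$ with $h=h_0$, and put $w=v-V$.
\begin{description}
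\item[(i)] If $v'(0)\le0$, then $w'\le0$ on $[0,a]$.
\item[(ii)] If $w'(a)>0$, then $v'(0)>0$ and $w'\ge0$ on $[0,a]$.
\end{description}
\end{Lem}

\begin{proof}
Here $k\le1$, so $v''\ge h_0\ge1$. Let a dot denote $d/dx$. Equation \eqref{8} becomes $2\rho(\ddot\rho+\dot\rho)+(2-k)\dot\rho^2=2x+2-k$. Define
\[
Z=x-\rho\dot\rho=-\tfrac12e^{-x}w',\qquad Q=1-\dot\rho^2,\qquad Y=x(k-x)Q+2(1-k+x)Z .
\]
Differentiation gives
\begin{gather}
\dot Z=\frac k2Q-Z,\qquad\dot Q=-\frac{\dot\rho}{\rho}\big(2Z+(2-k)Q\big),\label{12}\\
\dot Y=(k-x)\Big(1-\frac{x\dot\rho}{\rho}\Big)\big(2Z+(2-k)Q\big).\label{13}
\end{gather}

\emph{Claim: if $\dot\rho\ge0$, $Z\ge0$ and $Q>0$ at some $x_0\in[0,k)$, then $Z\ge0$ on $[x_0,k]$.}
Both $Z$ and $Y$ are positive just to the right of $x_0$, and $\dot\rho>0$ on $(x_0,k]$ by convexity of $v$. Suppose that one of $Z,Y$ vanishes at a first point $x_1\in(x_0,k)$.

If $Z(x_1)=0$, then $\dot Z(x_1)\le0\le Y(x_1)$ forces $Q(x_1)=0$. Viewing \eqref{12} as a linear system, we get $Z\equiv0$, which is false.

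Otherwise $Z>0=Y$ at $x_1$. Since $k\le1$, at this point
\[
(2-k)Q=-2Z\,\frac{2-k}{k-x}\cdot\frac{1-k+x}{x}<-2Z .
\]
In particular $Q<0$, so $\dot\rho>1$, and $Z>0$ then gives $\rho<x$. Thus $\dot Y(x_1)>0$ by \eqref{13}, which is impossible at a first zero. The claim is proved.

For (i), note that $Z\ge x$ as long as $\dot\rho\le0$, and apply the claim at the zero of $\dot\rho$, if there is one in $[0,k)$. In (ii) we have $Z(k)<0$, so (i) gives $v'(0)>0$. Hence $Z(0)<0$ and $\dot\rho>0$ throughout. If $Z$ were positive somewhere, there would be a point with $Z>0$ and $\dot Z>0$. There $Q>0$, and the claim would give $Z(k)\ge0$.
\end{proof}

\begin{Pro}\label{p2}
Let $\lambda\le1/3$ and $\eta>0$. Let $T=2(a+\eps)$ and
\[
h=h_0\quad\text{on }[-a,a],\qquad h=-\frac{2ke^k+\eta}{\eps}\quad\text{on }(a,a+2\eps).
\]
If $\eps>0$ is small enough, then \eqref{1} has no $T$-periodic solution.
\end{Pro}

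\begin{proof}
Suppose that solutions exist along a sequence $\eps\to0$. By \eqref{9}, $v'$ is uniformly bounded. So $v$ varies by $O(\eps)$ on $[a,a+2\eps]$, and in particular
\begin{equation}\label{14}
v(a)-v(-a)=O(\eps).
\end{equation}
Since $v''\ge1$ on $[-a,a]$, we have $v(a)+v(-a)>a^2$. Hence $\nu$ is uniformly bounded on $[a,a+2\eps]$. Integrating \eqref{8} over this interval, we obtain $w'(a)-w'(-a)=2\eta+O(\eps)$, where $w=v-V$. After a reflection we may assume that $w'(a)\ge\eta/2$.

By Lemma \ref{l5}(ii), $v'(0)>0$ and $w$ is non-decreasing on $[0,a]$. Thus $v\ge V$ there, and $w''$ is uniformly bounded on $[a/2,a]$. It follows that $w(a)\ge w(0)+c$ with $c>0$ independent of $\eps$. Lemma \ref{l5}(i), applied to $v(-t)$, gives $w(-a)\le w(0)$. Therefore $v(a)-v(-a)\ge c$, contrary to \eqref{14}.
\end{proof}

The second family will produce the gaps in Theorem \ref{t4}.

\begin{Pro}\label{p3}
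Let $\lambda\in(0,1)$. There are $c,\ell_0>0$ such that \eqref{1} has no $T$-periodic solution if
\[
h=-1+f+c\,\ell^{\lambda-1}\chi_{[0,\ell]}+e\qquad\text{on }[0,T),
\]
where $0<\ell\le\ell_0$, $0\le f\le\ell_0$, and $e\ge0$ is supported in $[0,\ell^2]$ with $\|e\|_1\le\ell^2$.
\end{Pro}

\begin{proof}
Define $M_0,s_0>0$ by
\[
T=\sqrt{2(1-\lambda)}\int_0^{M_0}\frac{ds}{\sqrt{M_0^{1-\lambda}-s^{1-\lambda}}},\qquad s_0^2=\frac{2M_0^{1-\lambda}}{1-\lambda}.
\]
The integral is a constant multiple of $M_0^{(1+\lambda)/2}$, so $M_0$ is well defined. Put
\[
n=\frac{1+\lambda}{1-\lambda},\qquad\Theta(c)=nc\Big(\frac{2c}{1-\lambda}\Big)^{\lambda/(1-\lambda)},
\]
and choose $c$ with $\Theta(c)=\frac32s_0^n$. Suppose that solutions $u$ exist along a sequence of weights with $\ell\to0$ and $\|f\|_\infty\to0$.

Each $u$ is convex on $[0,\ell]$ and concave on $[\ell,T]$, so $u'(0)<0<u'(\ell)$. From $\int hu^{-\lambda}=0$, $\int h^+=O(\ell^\lambda)$ and $\int h^-\to T$ we get $m_u/M_u=O(\ell)$. By \eqref{9}, it follows that $M_u=O(1)$ and $m_u=O(\ell)$. Uniformly on $[\ell,T]$,
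\[
u'^2=\frac{2+o(1)}{1-\lambda}\big(M_u^{1-\lambda}-u^{1-\lambda}\big).
\]
Hence $u'$ is uniformly bounded on $[0,T]$, and $u=O(\ell)$ on $[0,\ell]$. Computing the length of $[\ell,T]$ from the last identity, we find $M_u\to M_0$. Therefore
\[
u'(0)\to-s_0,\qquad u'(\ell)\to s_0 .
\]

Let $y(s)=u(\ell s)/\ell$ for $s\in[0,1]$. Along a subsequence, $y$ converges uniformly to some $y_\infty\ge0$. We have $y''=by^{-\lambda}$, where $b=c+o(1)+\widehat e$, the term $o(1)$ is uniform, and $\widehat e\ge0$ is supported in $[0,\ell]$ with integral at most $\ell^{2-\lambda}$. Moreover,
\begin{equation}\label{15}
\big(|y'|^{n-1}y'\big)'=nb\,\big(y'^2/y^{1-\lambda}\big)^{\lambda/(1-\lambda)} .
\end{equation}

If $y_\infty(0)>0$, then $y'(\ell)\to-s_0$, so $y$ attains its minimum in $(\ell,1)$. Integrating from that point, we get $y'^2\le(2c+o(1))y^{1-\lambda}/(1-\lambda)$ on $[\ell,1]$. Then \eqref{15} gives $2s_0^n\le\Theta(c)$, which is false.

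Suppose that $y_\infty(0)=0$. Since $y''$ is bounded below by a positive constant, $y_\infty$ is positive and increasing on $(0,1]$. There it solves $y_\infty''=cy_\infty^{-\lambda}$, and $y_\infty'(1)=s_0$. Integrating from $0$, we get $y_\infty'^2\ge2cy_\infty^{1-\lambda}/(1-\lambda)$. Now \eqref{15} for $y_\infty$ gives $s_0^n\ge\Theta(c)$, which is false as well.
\end{proof}

\section{Proof of the main results}\label{s7}

We denote by $\wh_\eps$ the weight of mean value zero which equals $1$ for $|t|<T/2-\eps$ and is constant on the rest of the period.

\begin{proof}[Proof of Theorem \ref{t1}]
Take $T=1$. Applying Lemma \ref{l2} to the solutions of Lemma \ref{l1}, we obtain $\liminf_{\mu\to0}\beta_\mu\ge C_\lambda\osc\Sigma$. Since $(0,\beta_\mu]\subseteq\BB(\wh)$, existence follows.

Let $\lambda\le1/3$. Take weights without solutions from Proposition \ref{p2}, with $\eta,\eps\to0$. From $h_0=V''-k(1-t)^{-2}$ on $[0,a]$ we compute
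\[
\int_0^ah_0\,dt=2ke^k-kae^k,\qquad\int_0^a(a-t)h_0\,dt=k^2-k(k-a)=ka .
\]
Thus $T\to2a$ and $\beta=-\overline h\to ke^k$. As $\Sigma$ is even,
\[
\osc\Sigma\ge\Sigma(a)-\Sigma(0)=ka+\frac{\beta a^2}2\longrightarrow\frac{ka(e^k+1)}2 .
\]
Consequently,
\[
\limsup\frac{\beta T^2}{\osc\Sigma}\le8\,\frac{e^k-1}{e^k+1}=C_\lambda,
\]
and no larger constant is admissible.

For arbitrary $\lambda$, the weight $\wh_\eps$ has $\osc\Sigma\ge(T/2-\eps)^2/2$. By \eqref{5} and the necessary condition $\beta<1$, we have $\BB(\wh_\eps)\subseteq(0,\min\{2\kappa,1\})$. So the best constant is at most $8\min\{2\kappa,1\}\le C_\lambda\coth1<1.32\,C_\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
By Lemma \ref{l7} below, periodic solutions are even and attain their minimum at $0$, and a smaller minimum corresponds to a strictly larger $\beta$. Two solutions with the same $\beta$ therefore have the same Cauchy data at $0$, and coincide. Combining this monotonicity with Lemma \ref{l1}, we get $\BB(\wh)=(0,\beta^*)$, where $\beta_\mu\uparrow\beta^*$ as $\mu\downarrow0$.

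Assume \eqref{6}, and suppose that $\beta^*<\esssup\wh$. Choose $b,c>0$ with $\wh-\beta^*\ge c\wh>0$ on $(0,2b)$. By \eqref{9}, the functions $u_\mu$ with $\mu\le1$ are uniformly bounded. They are convex on $[0,2b]$, so $u_\mu'\le C$ on $[0,b]$ for some $C$. Hence
\[
C\ge u_\mu'(b)\ge c\int_0^b\frac{\wh(t)}{(\mu+Ct)^{\lambda}}\,dt,
\]
which contradicts \eqref{6} as $\mu\to0$.

Assume now that \eqref{6} fails, so that $\lambda<1$. On the interval $(0,a_\mu)\subset(0,T/2)$ where $\wh>\beta_\mu$, the function $u_\mu''$ is non-increasing. Thus $u_\mu(t)\ge tu_\mu'(t)/2$ there, and so $(u_\mu')^\lambda u_\mu''\le2^\lambda\wh^+t^{-\lambda}$. Since $u_\mu'$ is non-increasing on $[a_\mu,T/2]$, we obtain
\begin{equation}\label{16}
u_\mu'(t)^{1+\lambda}\le(1+\lambda)2^\lambda\int_0^t\wh^+(s)s^{-\lambda}ds,\qquad0\le t\le T/2 .
\end{equation}
In particular $0\le u_\mu'\le C$ on $[0,T/2]$. By \eqref{9},
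\[
\beta_\mu T=2\int_0^{T/2}(u_\mu^\lambda)'u_\mu'\,dt\le2C(\mu+CT/2)^\lambda .
\]
So $\beta^*$ is finite, and $\beta^*<\esssup\wh$ by \eqref{5}. Hence $v_\mu''\ge\wh-\beta^*>0$ near $0$, and the $u_\mu$ are uniformly bounded away from zero on compact subsets of $(0,T/2]$. A subsequence converges in $C^1$ on such sets to a solution $U$ of \eqref{2} with $\beta=\beta^*$. By \eqref{16}, $U$ satisfies \eqref{7}. Finally, if \eqref{2}, \eqref{7} is solvable for some $\beta_0$, then Lemma \ref{l7}(ii) gives $\beta_\mu<\beta_0$ for all $\mu$. Thus $\beta^*\le\beta_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
(i) By Baire's theorem, it suffices to show that
\[
\mathcal G_N=\{\wh\in\widetilde L^p:(0,N]\subseteq\BB(\wh)\}
\]
has dense interior for every $N$. Let $f\in\widetilde L^p$ be bounded and non-trivial. Since $\mathcal G_N$ decreases with $N$, we may assume that $N\ge\|f\|_\infty$. Apply Proposition \ref{p1} with $K=2N+1$ and with $\eta$ so small that the peaks have mean value at most $1$. We take $\delta$ small enough for Lemma \ref{l4} as well.

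The position of the peak is chosen as follows. Let $\Gamma$ be the set of $\gamma\in[0,N+1]$ for which $f-\gamma$ has a $(\mu,2)$-barrier at some point. It contains $N+1$. Put $\gamma_0=\inf\Gamma$ and take $\gamma_1\in\Gamma$ with $(\gamma_1-\gamma_0)T\le\delta/2$. Let $g=g_\tau$, where $\tau$ is a point at which $f-\gamma_1$ has such a barrier. The weights
\[
\wh=f+g-\overline g+e,\qquad e\in\widetilde L^p,\quad\|e\|_1<\delta/2,
\]
form an open set which contains a point within $2\eta$ of $f$. They are non-trivial if $\eta$ and $\delta$ are small. We show that they belong to $\mathcal G_N$. Let $\beta\in(0,N]$ and $\gamma=\beta+\overline g$.

If $\gamma\ge\gamma_0$, then $\wh-\beta=q+g+e'$ with $q=f-\max\{\gamma,\gamma_1\}$ and $\|e'\|_1\le\delta$. Proposition \ref{p1} gives a solution.

If $\gamma<\gamma_0$, take $u_\mu$ and $\beta_\mu$ from Lemma \ref{l1}, and put $\gamma'=\beta_\mu+\overline g$. On a period starting at its minimum, $u_\mu$ is a $(\mu,1)$-barrier for $f-\gamma'+g+e$, hence also for $f-\gamma'+e$. If $\gamma'<\gamma_0$, Lemma \ref{l4} would give $\gamma'\in\Gamma$, which is impossible. So $\gamma'\ge\gamma_0>\gamma$. This means that $\beta<\beta_\mu$, and therefore $\beta\in\BB(\wh)$.

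(ii), (iii) The inequalities were proved in Lemma \ref{l3}. To see that \eqref{5} is optimal, apply Theorem \ref{t3} to $\wh_\eps$. The solution $U$ of \eqref{2}, \eqref{7} with $\beta=\beta^*$ has $\nu=2\lambda(1-\beta^*)/(1-\lambda)$ on $(0,T/2-\eps)$. Integrating \eqref{8} over $(0,T/2)$, we get
\[
\beta^*\ge\frac{2\lambda}{1-\lambda}(1-\beta^*)\Big(1-\frac{2\eps}T\Big).
\]
Hence $\liminf_{\eps\to0}\beta^*\ge2\lambda/(1+\lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t4}]
We construct a sum $f=\sum_jA_j\chi_{[0,\eps_j]}$ with $A_j>0$ and $\overline f\le1$, together with numbers $\gamma_j\ge\gamma_{j-1}+2$, where $\gamma_0=0$. Each step imposes a restriction on the sum $e$ of all later terms: it must be supported in $[0,\delta_j]$ and satisfy $\|e\|_1\le\delta_j$. All restrictions are met if each new term has a short enough support and uses less than half of the integral still allowed. Let $F$ be the sum of the terms chosen before step $j$.

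For odd $j$, take $\gamma_j\ge\sup F$. Then $q=F-\gamma_j$ has constant barriers. Add the peak $g_0$ of Proposition \ref{p1}, with $p=1$ and $\eta$ small, and put $\delta_j=\delta$. The weight $f-\gamma_j$ will then admit a periodic solution.

For even $j$, take $\gamma_j\ge\sup F/\ell_0$, with $c$ and $\ell_0$ as in Proposition \ref{p3}. Add the term $c\gamma_j\ell^{\lambda-1}\chi_{[0,\ell]}$, whose integral $c\gamma_j\ell^\lambda$ is small for small $\ell$, and put $\delta_j=\ell^2$. Proposition \ref{p3} applies to $(f-\gamma_j)/\gamma_j$, so $f-\gamma_j$ will admit no periodic solution.

The weight $\wh=f-\overline f$ is non-increasing on $(0,T)$, and $\gamma_j-\overline f$ belongs to $\BB(\wh)$ exactly when $j$ is odd. Stopping after finitely many steps proves the second assertion.
\end{proof}

\section{Appendix: two comparison lemmas}\label{s8}

In this section $L=T/2$.

\begin{Lem}\label{l6}
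Let $h_1\le h_2$ be integrable on $(0,L)$. Assume that $h_2$ is non-increasing, positive on $(0,b)$ and non-positive on $(b,L)$, where $0<b<L$. Let $u_i\in C^1[0,L]$ be positive solutions of $u_i''=h_iu_i^{-\lambda}$ on $(0,L]$. Then $u_1(L)<u_2(L)$ and $u_1'(L)<u_2'(L)$ in each of the following cases.
\begin{description}
\item[(i)] For some $t_1\in[b,L)$, $u_1(t_1)\le u_2(t_1)$ and $u_1'(t_1)<u_2'(t_1)$.
\item[(ii)] For some $t_1,t_2\in[0,b]$ we have $u_1(t_1)=u_2(t_2)>0$, $u_2'(t_2)>0$, $u_1'\ge0$ on $[t_1,b]$, and
\[
t_2\le t_1,\qquad u_1'(t_1)\le u_2'(t_2),
\]
at least one of these two inequalities being strict.
\end{description}
\end{Lem}

\begin{proof}
(i) As long as $u_2\ge u_1$, we have $(u_2-u_1)''\ge h_2(u_2^{-\lambda}-u_1^{-\lambda})\ge0$. So the difference stays convex and increasing up to $L$.

(ii) The function $u_2$ is increasing and strictly convex on $[t_2,b]$. For $t\ge t_1$, and as long as this is possible, define $\theta(t)\in[t_2,b]$ by $u_2(\theta(t))=u_1(t)$. Put
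\[
d=t-\theta,\qquad D=u_2'(\theta)^2-u_1'^2 .
\]
Then
\[
d'=1-\frac{u_1'}{u_2'(\theta)},\qquad D'=2\big(h_2(\theta)-h_1(t)\big)u_1^{-\lambda}u_1' .
\]
Thus $d'\ge0$ where $D\ge0$, and $D'\ge0$ where $d\ge0$. If $d,D\ge0$ at a point of $[t_1,b)$ and one of them is positive, both are therefore non-decreasing just to the right of that point. This is the situation at $t_1$, so it persists up to $b$. In particular $\theta(t)\le t$ remains defined. We conclude that $u_1(b)\le u_2(b)$ and
\[
u_1'(b)\le u_2'(\theta(b))\le u_2'(b),
\]
where one of the last two inequalities is strict. Now (i) applies.
\end{proof}

\begin{Lem}\label{l7}
Let $\wh$ be as in Theorem \ref{t3}, and let $u$ be a $T$-periodic solution of \eqref{2}.
\begin{description}
\item[(i)] $u$ is even, and non-decreasing on $[0,L]$.
\item[(ii)] Let $U\in C^1[0,L]$ be a positive solution on $(0,L]$ of \eqref{2} with $\beta_0$ in place of $\beta$. If $U'(0)=U'(L)=0$ and $0\le U(0)<u(0)$, then $\beta<\beta_0$.
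\end{description}
\end{Lem}

\begin{proof}
(i) Let $b\in(0,L)$ be such that $h>0$ on $(0,b)$ and $h\le0$ on $(b,L)$. The function $z(t)=u(-t)$ is also a solution, and $z(L)=u(L)$. Suppose that $u'(0)\ne0$, say $u'(0)>0$. Both functions are strictly convex on $[0,b]$.

If $t\in(0,b]$ and $z(t)\le z(0)$, then $z'(t)\le u'(0)$. This is clear if $z'(t)\le0$. Otherwise $z$ has a minimum at some $\tau\in(0,t)$, and the monotonicity of $h$ gives
\[
z'(t)^2\le2h(\tau)\int_{z(\tau)}^{z(0)}s^{-\lambda}ds\le z'(0)^2=u'(0)^2 .
\]
We apply Lemma \ref{l6} to $u_1=z$ and $u_2=u$. If $z<z(0)$ on $(0,b]$, case (i) holds with $t_1=b$. If $z$ returns to the value $z(0)$ at some $t_1\in(0,b]$, case (ii) holds with $t_2=0$. Either way $z(L)<u(L)$, a contradiction.

Hence $u'(0)=0$, so $u=z$ and $u'(L)=0$. Since $u$ is convex on $[0,b]$ and concave on $[b,L]$, we get $u'\ge0$ on $[0,L]$.

(ii) Suppose that $\beta\ge\beta_0$. The function $h_2=\wh-\beta_0\ge h$ is positive near $0$, and it changes sign because $U'(0)=U'(L)$. With $b$ as in Lemma \ref{l6}, we have $U'>0$ on $(0,b]$. Put $W=U^{1+\lambda}/(1+\lambda)$ and $w=v-W$. By \eqref{8},
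\[
w''=\kappa\frac{v'+W'}{v}\,w'-\kappa W'^2\Big(\frac1W-\frac1v\Big)-(\beta-\beta_0)\qquad\text{on }(0,L].
\]
The coefficient of $w'$ is continuous on $[0,L]$, and $w(0)>0=w'(0)$. Let $t_1$ be the first zero of $w$, or $t_1=L$ if there is none. An integrating factor shows that $w'(t_1)<0$. Since $w'(L)=0$, it follows that $t_1<L$, $u(t_1)=U(t_1)$ and $u'(t_1)<U'(t_1)$.

Apply Lemma \ref{l6} to $u_1=u$ and $u_2=U$, using case (i) if $t_1\ge b$ and case (ii) with $t_2=t_1$ otherwise. We obtain $u'(L)<U'(L)$, although both vanish.
\end{proof}

\end{document}
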